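# A short proof that nonstandard Tits components of analytic 4-manifolds are a quasi-isometry invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hindawi proved that, among universal covers of closed nonpositively curved real analytic 4-manifolds, having a nonstandard component in the Tits boundary is a quasi-isometry invariant. We give a short proof without asymptotic cones, thin triangles or relative hyperbolicity. To two distant points of a flat we assign the unit tangent vector at the midpoint of the segment joining their images. The theorem follows from the continuity of this assignment, the connectedness of a unit tangent bundle, and a count of complementary components.

## 1. Introduction

Let $X$ be a Hadamard manifold. A *flat* in $X$ is a complete totally geodesic Euclidean submanifold of dimension at least 2. A connected component of the Tits boundary $\partial_TX$ is *standard* if it contains a boundary point of a flat. It is *nonstandard* if it is neither standard nor a single point.

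**Theorem** (Hindawi [Hi, Theorem 1.1]). *Let $X$ and $Y$ be the universal covers of two closed 4-dimensional nonpositively curved real analytic manifolds. If $X$ and $Y$ are quasi-isometric, then $\partial_TX$ contains a nonstandard component if and only if $\partial_TY$ does.*

### Previous work

Schroeder [S] classified the higher rank submanifolds of such spaces. Hummel and Schroeder [HS] described the Tits boundary. In rank one, they showed that nonstandard components occur exactly when two maximal higher rank submanifolds of the form $Q\times\mathbb R$ intersect.

Starting from these results, and following ideas of Kapovich and Leeb [KL1], Hindawi argues in three stages.

1. If there is no nonstandard component, all triangles are uniformly thin relative to maximal higher rank submanifolds.
2. The asymptotic cones are then tree-graded, with pieces $\mathbb R^2$, $\mathbb R^3$ and $T\times\mathbb R$, where $T$ is an $\mathbb R$-tree.
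3. The cone of two intersecting products has no bi-Lipschitz embedding in a piece. This is checked for each type of piece, and the last case uses the rigidity of bi-Lipschitz planes in $T\times\mathbb R$ from [KL1].

The first two stages can now be replaced by more general theorems. Hindawi, Hruska and Kleiner [HK, Appendix] proved relative hyperbolicity for CAT(0) spaces with isolated subspaces. Druţu and Sapir [DS] showed that a quasi-isometrically embedded product in a relatively hyperbolic space lies near one peripheral subset; see also [BDM]. Those theorems themselves rest on tree-graded asymptotic cones. I know of no earlier proof of the theorem that avoids them.

### What is new

The contribution is the proof. We use the same structural results of [S] and [HS] as Hindawi does. The statements we quote concern one manifold at a time and say nothing about quasi-isometries or quasiflats. Beyond them we need only textbook facts on Hadamard manifolds and the Arzelà–Ascoli theorem.

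* Stages 1 and 2 are replaced by one elementary lemma (Lemma 2) and a connectedness argument in the unit tangent bundle. This is the main new idea.
* Stage 3, with its cases and its rigidity theorem, is replaced by a count. Two crossing totally geodesic hypersurfaces have four complementary components, whereas a tube around a proper totally geodesic submanifold has at most two.
* Lemma 2 also handles reducible manifolds. The argument in [Hi] is written under a standing assumption of irreducibility.

Some ingredients are familiar. The detour in Lemma 2 is a finite-scale form of the fact that a plane has no cut point, which is exploited in [KL1] and [DS]. The link between detours of linear length and Tits geometry is classical; compare [BGS, §4] and [KL2]. Counting deep complementary components is a standard device of coarse topology, as in [Sz].

## 2. Background

### Notation and standard facts

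Let $Y$ be a Hadamard manifold. Give its unit tangent bundle $SY$ the Sasaki metric. Isometries of $Y$ act isometrically on $SY$, and the footpoint map $SY\to Y$ is 1-Lipschitz. For $v\in SY$, let $c_v$ be the geodesic with initial vector $v$, and put $v^\pm=c_v(\pm\infty)$.

The Tits metric $\mathrm{Td}$ is the length metric of the angular metric $\angle$. For unit speed rays $c,c'$ from one point,

$$2\sin\frac{\angle(c(\infty),c'(\infty))}{2}=\lim_{t\to\infty}\frac{d(c(t),c'(t))}{t}. \tag{1}$$

Two boundary points lie in the same component of $\partial_TY$ exactly when their Tits distance is finite. Points in different components are the endpoints of a geodesic in $Y$. See [BH, II.9.8 and II.9.21]. We put

$$Z(Y)=\{v\in SY:\ \mathrm{Td}(v^-,v^+)<\infty\}.$$

A Hadamard manifold of dimension at least 2 has *higher rank* if every geodesic lies in a 2-flat, and *rank one* otherwise. Nontrivial products have higher rank. In higher rank every boundary point is a boundary point of a flat, so there is no nonstandard component.

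### The results of Schroeder and Hummel–Schroeder

Let $Y$ be the universal cover of a closed nonpositively curved real analytic 4-manifold, with deck group $\Gamma$, and suppose $Y$ has rank one. Let $\mathcal V$ be the set of maximal complete totally geodesic submanifolds of higher rank. Call a member of $\mathcal V$ a *wall* if it is isometric to $Q\times\mathbb R$ with $Q$ a nonflat Hadamard surface.

**(A)** [S] Each member of $\mathcal V$ is a 2-flat, a 3-flat or a wall, and its stabilizer in $\Gamma$ acts cocompactly on it. The set $\mathcal V/\Gamma$ is finite. If two distinct members intersect, then either they are 2-flats meeting in a point, or they are walls meeting in a 2-flat.

**(B)** [HS] A standard component of $\partial_TY$ is either the boundary of a flat, or the union of the boundaries of the walls lying in one connected component of the union of all walls.

**(C)** [HS] There is a nonstandard component in $\partial_TY$ if and only if two distinct walls intersect.

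Statements (A) and (B) are also recorded in [X, Theorems 2.5–2.7], and (C) in [Hi, §2]. Since $\Gamma$ acts properly, the cocompactness and finiteness in (A) imply that $\mathcal V$ is locally finite.

We also use a standard consequence of analyticity (see [X, §2]): the union of all geodesics parallel to a given one is a complete totally geodesic submanifold that splits off a factor $\mathbb R$.

The next lemma restates these facts in the unit tangent bundle.

**Lemma 1.** *Let $Y$ be as above, of rank one, and suppose $\partial_TY$ has no nonstandard component. Then $Z(Y)\subset\bigcup_{F\in\mathcal V}SF$. Moreover, for some $\varepsilon>0$ the open $\varepsilon$-neighbourhoods $U_F$ of the sets $SF\subset SY$, for $F\in\mathcal V$, are pairwise disjoint.*

*Proof.* By (A) and (C), distinct walls are disjoint, and no geodesic lies in two members of $\mathcal V$.

Let $v\in Z(Y)$. The distinct points $v^\pm$ lie in one component, which must be standard. By (B), both lie in the boundary of some $F\in\mathcal V$. The convex function $d(c_v(t),F)$ is then bounded, hence constant, and $c_v$ is parallel to a geodesic $c'$ in $F$. Suppose $c_v\not\subset F$. Then the parallel set of $c'$ has higher rank and lies in some $F'\in\mathcal V$ different from $F$. This gives $c'\subset F\cap F'$, which is impossible. So $v\in SF$.

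If no $\varepsilon$ works, there are vectors $v_n\in SF_n$ and $v_n'\in SF_n'$, with $F_n\ne F_n'$, whose distance tends to $0$. After translating by $\Gamma$ and passing to a subsequence, both sequences converge to one vector $v$. By local finiteness we may assume that $F_n=F$ and $F_n'=F'$ are constant. Then $c_v\subset F\cap F'$, which is again impossible. ∎

## 3. Midpoints of long chords

Let $X$ and $Y$ be quasi-isometric universal covers of closed nonpositively curved manifolds. As usual, we may choose $L\ge1$ and $L$-Lipschitz maps $f:X\to Y$ and $g:Y\to X$ such that

$$d(gfx,x)\le L,\qquad d(fgy,y)\le L\qquad(x\in X,\ y\in Y). \tag{2}$$

To make a quasi-isometry Lipschitz, lift a smooth triangulation of the compact quotient. Keep the map on the vertices and extend it over successive skeleta by geodesic coning. There are finitely many simplices up to deck transformations, and the distance function of the target is convex. So the extension is Lipschitz, and it lies at bounded distance from the original map.

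From (2) we get

$$d(x,x')\le L\,\big(d(fx,fx')+2\big), \tag{3}$$

and likewise for $g$. In particular, $fa\ne fb$ when $d(a,b)>2L$. For such $a,b\in X$ define

$$\tau_f(a,b)\in SY$$

to be the unit tangent vector, at the midpoint, of the geodesic segment from $fa$ to $fb$. The map $\tau_f$ is continuous. Call $(a,b)$ a *flat pair* if $a$ and $b$ lie in a common 2-flat.

**Lemma 2.** *Let $(a_n,b_n)$ be flat pairs in $X$ with $d(a_n,b_n)\to\infty$, and let $\gamma_n$ be isometries of $Y$. If $\gamma_n\tau_f(a_n,b_n)\to v$, then $v\in Z(Y)$.*

*Proof.* Put $C=4L^2$. Consider a flat pair $(a,b)$ with $d(fa,fb)=2r$ and $r>8L^2$. Let $m$ be the midpoint of $[fa,fb]$. In a 2-flat containing $a$ and $b$, draw the two semicircles with diameter $[a,b]$.

We claim that the image of one of them misses the open ball $B(m,r/C)$. Otherwise there are points $x,x'$, one on each semicircle, whose images lie in this ball. A shortest arc of the circle from $x$ to $x'$ contains $a$ or $b$, say $a$. By (3),

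$$d(a,x)\le d(x,x')\le L\,(2r/C+2).$$

Hence

$$r=d(fa,m)\le L^2\,(2r/C+2)+r/C\le \tfrac34r+2L^2<r,$$

which proves the claim. By (3) again, the image of either semicircle has length at most $\frac\pi2L\,d(a,b)\le\pi L^2(r+1)\le Cr$. So there is a $Cr$-Lipschitz path $p:[0,1]\to Y$ from $fa$ to $fb$ that misses $B(m,r/C)$.

Apply this to $(a_n,b_n)$ for large $n$, and move the result by $\gamma_n$. We obtain paths $p_n$, numbers $r_n\to\infty$, and midpoints $m_n$ converging to the footpoint of $v$. Let $t\mapsto q_n(s,t)$ be the unit speed ray from $m_n$ through $p_n(s)$.

The point $q_n(s,r_n/C)$ is the nearest-point projection of $p_n(s)$ to the closed convex ball of radius $r_n/C$ about $m_n$. This projection is 1-Lipschitz. By convexity of the distance function, for $0\le t\le r_n/C$,

$$d\big(q_n(s,t),q_n(s',t)\big)\le\frac{t}{r_n/C}\,d\big(p_n(s),p_n(s')\big)\le C^2\,t\,|s-s'|. \tag{4}$$

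By Arzelà–Ascoli, the paths $q_n(\cdot,1)$ converge along a subsequence. Along it, for each $s$, the rays $q_n(s,\cdot)$ converge to a ray $q(s,\cdot)$ from the footpoint of $v$. Let $\xi(s)$ be its endpoint. Then $\xi(0)=v^-$ and $\xi(1)=v^+$.

The bound $C^2t|s-s'|$ in (4) passes to the limit for every $t\ge0$, so (1) gives

$$2\sin\frac{\angle(\xi(s),\xi(s'))}2\le C^2|s-s'|.$$

Thus $\xi$ is a Lipschitz path for the angular metric, and $\mathrm{Td}(v^-,v^+)<\infty$. ∎

By symmetry, Lemma 2 also holds for $g$.

## 4. Proof of the theorem

By symmetry, it suffices to reach a contradiction when $\partial_TX$ has a nonstandard component and $\partial_TY$ has none. Choose $f$, $g$ and $L$ as in Section 3. The manifold $X$ has rank one. By (C) and (A), it contains distinct walls $W_1,W_2$ that meet in a 2-flat.

**Step 1: $Y$ has rank one.**

The boundary $\partial_TX$ has both a standard and a nonstandard component. So $X$ contains a geodesic $c$ whose endpoints are at infinite Tits distance.

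Suppose $Y$ has higher rank. Then $(fc(-n),fc(n))$ are flat pairs in $Y$ whose distances tend to infinity. By (2) and convexity, the segment $[gfc(-n),gfc(n)]$ lies within $L$ of $c$, and its midpoint lies within $L$ of $c(0)$. Hence a subsequence of $\tau_g(fc(-n),fc(n))$ converges to a vector $v\in SX$ with $c_v$ parallel to $c$. Lemma 2 gives $v\in Z(X)$, contrary to the choice of $c$.

So Lemma 1 applies to $Y$. From now on $\Gamma$, $\mathcal V$, $\varepsilon$ and $U_F$ refer to $Y$.

**Step 2: $f(W_1\cup W_2)$ lies within a bounded distance of a single $F\in\mathcal V$.**

The set $U=\bigcup_{F\in\mathcal V}U_F$ is open and $\Gamma$-invariant, and it contains $Z(Y)$. We claim that there is $D>2L$ such that

$$\tau_f(a,b)\in U\quad\text{for every flat pair with } d(a,b)=D. \tag{5}$$

Otherwise there are flat pairs $(a_n,b_n)$ with $d(a_n,b_n)\to\infty$ and $\tau_f(a_n,b_n)\notin U$. Since $SY/\Gamma$ is compact, suitable $\Gamma$-translates of these vectors subconverge to a vector outside $U$. This contradicts Lemma 2.

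For $i=1,2$ let

$$P_i=\{(a,b)\in W_i\times W_i:\ d(a,b)=D\}.$$

The set $P_i$ is homeomorphic to the unit tangent bundle $SW_i$, so it is connected. It consists of flat pairs, because $W_i$ has higher rank. The sets $P_1$ and $P_2$ meet, because $W_1\cap W_2$ is a 2-flat.

Therefore $\tau_f(P_1\cup P_2)$ is connected, and by (5) it is covered by the disjoint open sets $U_F$. So it lies in a single $U_F$.

Given $a\in W_i$, choose $b$ with $(a,b)\in P_i$. The midpoint of $[fa,fb]$ is within $LD/2$ of $fa$ and within $\varepsilon$ of $F$. Thus

$$d(fa,F)\le R:=LD/2+\varepsilon\qquad\text{for all }a\in W_1\cup W_2. \tag{6}$$

**Step 3: counting components.**

Fix $o\in W_1\cap W_2$. The map $\exp_o^{-1}:X\to T_oX$ is a 1-Lipschitz diffeomorphism that takes $W_1$ and $W_2$ to two distinct hyperplanes. So $X\setminus(W_1\cup W_2)$ has four components, and each of them contains balls of $X$ of arbitrarily large radius.

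Now put

$$\Omega=\{y\in Y:\ d(y,F)>R+L\}.$$

The normal exponential map identifies $Y$ with $F\times\mathbb R^k$, where $k=4-\dim F\ge1$. Under this identification, the distance to $F$ is the norm of the second coordinate. Hence $\Omega$ has at most two components. Moving along normal geodesics shows that every point of $Y$ is within $R+L+1$ of $\Omega$. By (2), every point of $X$ is then within $L+L(R+L+1)$ of $g(\Omega)$. It follows that $g(\Omega)$ meets all four components of $X\setminus(W_1\cup W_2)$.

On the other hand, $g(\Omega)$ is disjoint from $W_1\cup W_2$. Indeed, if $gy\in W_1\cup W_2$, then (2) and (6) give

$$d(y,F)\le d(y,fgy)+d(fgy,F)\le L+R,$$

so $y\notin\Omega$. Since $g$ is continuous and $\Omega$ has at most two components, $g(\Omega)$ meets at most two of the four components. This contradiction proves the theorem. ∎
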